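\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}
\def\tZ{\widetilde Z}\def\tY{\widetilde Y}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Cox rings and Klein forms]{On Cox rings of minimal models of
4-dimensional symplectic quotients and Klein's binary forms}
\author{Claude}
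\date{Autonomous unpublished manuscript}

\begin{abstract}
We find generators of the Cox ring of a minimal model of $\bC^4/G$ for
every symplectic reflection group $G$ which preserves a pair of
complementary Lagrangian planes. This class contains all complex
reflection groups of rank two and infinite series of quaternionic
groups, one of which begins with the group of order 32 whose quotient
has 81 symplectic resolutions. The generators are built from Klein's
binary forms and from weights of fundamental representations of ADE
type. All minimal models are therefore GIT quotients of the spectrum of
an explicit ring. For the groups $G_7$, $G_{11}$, $G_{19}$ we also find
the singularities of these models and the number of surfaces in their
central fibers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G\subset Sp(V)$ be a finite group. A \emph{minimal model} of $V/G$
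is a projective crepant birational morphism $X\to V/G$ with $X$ terminal
and $\bQ$-factorial. The smooth ones are the projective symplectic
resolutions. All minimal models have the same finitely generated Cox ring
$\cR(X)$, and each is a GIT quotient of its spectrum, \cite{BCHM},
\cite{Nam}. So generators of this one ring give a construction of all of
them. For the state of the classification of minimal models see
\cite{BRS}.

Donten-Bury and Wi\'sniewski, \cite{DBW}, treated a group of order 32 in
$Sp(4,\bC)$. They built a ring from ten semi-invariant quadrics and
obtained the 81 symplectic resolutions as its GIT quotients. Hausen and
Keicher, \cite{HK}, showed that it is the Cox ring. The resolutions were
later identified with hyperpolygon spaces, \cite{BCRSW}, and Hubbard,
\cite{Hub}, found the Cox rings of all hyperpolygon spaces. That series
contains no further quotient singularity of dimension at least four.

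Other 4-dimensional symplectic quotients have been treated one group at a
time, see \cite{DBG}, \cite{DBK}, \cite{Grab}, \cite{Sch}. There is a
general algorithm, due to Yamagishi \cite{Yam}, but it does not predict
the generators or their degrees. Here we determine generators for
infinite families of groups by a uniform argument, without computer
calculations.

\subsection{Minimal models via GIT quotients}
Write $V=U\oplus U$, where $U=\bC^2$, with points $(u,v)$ and both
summands Lagrangian. Put $z=u\wedge v$. A finite group preserving this
unordered pair of planes determines a finite group $\Gamma\subset SL(U)$.
Attached to $\Gamma$ are its Klein forms $f_i\in\bC[U]$ and a Dynkin
diagram with one arm for each $f_i$. Let $\varpi_i$ be the fundamental
weight at the end of the $i$-th arm.

For certain weights $\mu$ of the representation with highest weight
$\varpi_i$ we construct a polynomial $F_{i,\mu}(u,v)$ with
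$F_{i,\mu}(u,u)=f_i(u)$. Its bidegree and its orders of vanishing along
the reflection planes are read off from $\mu$. We call it a
\emph{polarized Klein form}.

\begin{theorem}\label{main}
Let $\dim V=4$ and let $G\subset Sp(V)$ be a finite group preserving an
unordered pair of complementary Lagrangian planes. Define a finite set
$\cF\subset\bC[V]$ in the following two cases.
\begin{itemize}
\item[(a)] If $G$ preserves each plane, $\cF$ consists of $z$ and the
polarized Klein forms of Definition \ref{polarized}.
\item[(b)] If a symplectic reflection in $G$ exchanges the planes, $\cF$
consists of $z$ and the symmetrizations of the primitive monomials in the
polarized Klein forms, Definition \ref{primitive}.
\end{itemize}
Let $r_j$ and $\nu_j$, for $j=1,\dots,m$, be the orders and the monomial
valuations of the conjugacy classes of symplectic reflections in $G$.
Then the subalgebra $\cR\subset\bC[V][t_1^{\pm1},\dots,t_m^{\pm1}]$
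generated by
$$t_j^{-r_j}\quad(1\le j\le m),\qquad
F\,t_1^{\nu_1(F)}\cdots t_m^{\nu_m(F)}\quad(F\in\cF)$$
is the Cox ring of every minimal model of $V/G$. In particular, all
minimal models of $V/G$ are GIT quotients of $\Spec\cR$.
\end{theorem}

If $G$ is generated by symplectic reflections then one of the two cases
occurs. Case (a) covers every finite subgroup of $GL(2,\bC)$ acting on
$\bC^2\oplus(\bC^2)^*$, in particular $G(m,p,2)$ and $G_4,\dots,G_{22}$.
For the tetrahedral, octahedral and icosahedral groups the degrees in
$\cF$ are at most $6$, $12$ and $30$, respectively. These bounds are
optimal, because $\bC[V]^{[G,G]}$ already needs generators of these
degrees.

Case (b) covers, among others, all symplectically primitive reflection
groups with imprimitive complexification, \cite[Thm.~3.6]{Coh}. For the
group of order 32 it gives back the ring of \cite{DBW}. Corollary
\ref{series} has closed formulas for an infinite series starting with
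that group.

For the three maximal exceptional complex reflection groups we say more.

\begin{theorem}\label{second}
Let $G$ be $G_7$, $G_{11}$ or $G_{19}$. Then the generators in Theorem
\ref{main} form a minimal system. Every singular point of a minimal model
$X\to V/G$ is a cyclic quotient of type $\frac1r(1,1,-1,-1)$. The numbers
of these points, and of 2-dimensional components of the central fiber,
are as follows.
$$\begin{array}{c|ccccc|c}
&r=2&r=3&r=4&r=5&r=6&\text{components}\\ \hline
G_7&9&2&0&0&0&23\\
G_{11}&18&8&3&0&0&46\\
G_{19}&30&20&15&6&5&98
\end{array}$$
\end{theorem}

One would like to have Theorem \ref{main} for every finite subgroup of
$Sp(4,\bC)$. We do not achieve this. The method depends on the
semi-invariant quadric $z$, so it misses, for instance, Cohen's six
primitive groups and the wreath products of non-cyclic groups. We do not
determine the relations, and in case (b) the set $\cF$ need not be
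minimal.

\subsection{Contents of the paper}
Section \ref{prelim} collects known facts. In Section \ref{preserve} we
identify the graded pieces of the ring with sections of line bundles on a
one-parameter deformation of a resolved Du Val singularity. Flops of this
threefold act through the Weyl group, and this brings in the weights.
Induction by restriction to a divisor is used for del Pezzo surfaces in
\cite{BP}. A link between complex reflection groups of rank two and ADE
root systems appears, for Hecke algebras, in \cite{ER}.

In Section \ref{exchange} we add the reflections which exchange the
planes. We argue by leading terms, in the spirit of the filtration of
Coulomb branches in \cite{BFN}. The main point is that every expected
leading term occurs. We prove this by a vanishing theorem on an auxiliary
symplectic 6-fold. Section \ref{geometry} proves Theorem \ref{second}.

\subsection{Notation}
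We work over $\bC$. By $C_n\subset\bC^*$ we denote the group of $n$-th
roots of unity. A reflection always means a symplectic reflection. A
polynomial $F(u,v)$ has \emph{charge} $k$ if
$F(\tau u,\tau^{-1}v)=\tau^kF(u,v)$. The word weight is reserved for
root systems. We write $F^\sigma(u,v)=F(v,u)$.

\section{Preliminaries}\label{prelim}

\subsection{The total coordinate ring}
Let $s$ be a reflection of order $r$. It acts on suitable coordinates by
$1,1,\epsilon^l,\epsilon^{r-l}$, where $\epsilon=e^{2\pi i/r}$ and
$0<l<r$. The monomial valuation $\nu_s$ gives these coordinates the
values $0,0,l,r-l$.

The exceptional divisors of a minimal model $X\to V/G$ correspond to the
conjugacy classes of reflections, and their valuations are $\nu_s/r$,
\cite{IR}. Consequently $\cR(X)$ is the subring of
$\bC[V][t_1^{\pm1},\dots,t_m^{\pm1}]$ generated by the $t_j^{-r_j}$ and
by $F\prod t_j^{\nu_j(F)}$, where $F$ runs over \emph{all} nonzero
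semi-invariants of $G$. See \cite{DBW}, \cite{DBG}, \cite{Yam}.

Call a set $\cF$ of semi-invariants \emph{complete} for $G$ if every
semi-invariant $F$ is a linear combination of monomials $M$ in $\cF$ with
$\nu_s(M)\ge\nu_s(F)$ for all reflections $s\in G$. This is the valuation
lifting condition of \cite{DBG}. We may discard the monomials whose
character differs from that of $F$. For the others
$\nu_j(M)\equiv\nu_j(F)$ modulo $r_j$. So Theorem \ref{main} follows once
we show that $\cF$ is complete.

\subsection{The groups}\label{groups}
Let $G$ be as in Theorem \ref{main}. Identify both planes with $U$ so
that the symplectic form is
$$\omega\big((u,v),(u_1,v_1)\big)=u\wedge v_1+v\wedge u_1.$$
A reflection which exchanges the planes has trace zero, so it is an
involution. In case (b) we use it for the identification, and it becomes
$\sigma(u,v)=(v,u)$.

An element preserving both planes has the form
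$$(\tau,\gamma):(u,v)\mapsto(\tau\gamma u,\tau^{-1}\gamma v),\qquad
\tau\in\bC^*,\ \gamma\in SL(U),$$
where the pair is unique up to a common sign. Let $\Gamma$ be the finite
group of all $\gamma$ which occur in such elements of $G$. It contains
$-1$.

The element $(\tau,\gamma)$ is a reflection exactly when $\gamma\ne\pm1$
and $\tau$ is an eigenvalue of $\gamma$. It then fixes a plane
$p\oplus p'$, where $p,p'$ are the eigenlines of $\gamma$. We call these
reflections \emph{inner}. They all satisfy $\nu_s(z)=0$. The element
$(\tau,\gamma)\sigma$ is a reflection only for $\gamma=\pm1$.

For $b\ge1$ let $G(\Gamma,b)$ be the group generated by $\Gamma$,
$C_{2b}$ and $\sigma$. Besides the inner reflections it has two classes
of reflections. They fix the planes $u=\zeta v$ with $\zeta^b=1$ and with
$\zeta^b=-1$. We write $\nu_+$ and $\nu_-$ for the orders of vanishing
along these planes. Note that $\nu_\pm(z)=1$.

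\begin{lemma}\label{reduction}
In case (b) define $b$ by $C_b=\{\tau^2:(\tau,\gamma)\in G\}$. A complete
set for $G(\Gamma,b)$ is complete for $G$.
\end{lemma}
\begin{proof}
We have $G(\Gamma,b)=C_{2b}G$. The commutator of $(\tau,\gamma)$ and
$\sigma$ is $(\tau^2,1)$, so $C_b\subset[G,G]$. A semi-invariant $F$ of
$G$ is therefore a sum of two semi-invariants of $G(\Gamma,b)$, its
eigencomponents for $C_{2b}$. The group $C_{2b}$ preserves every
conjugacy class of reflections of $G$. So the valuations of both
components are at least those of $F$.
\end{proof}

\subsection{Du Val singularities}\label{duval}
Put $N=|\Gamma|/2$. If $\Gamma$ is not cyclic, $\Gamma/\pm1$ has three
orbits $O_i\subset\bP(U)$ with nontrivial stabilizers, of orders $a_i$.
If $\Gamma$ is cyclic we take two fixed points $O_1,O_2$ and put $a_i=N$.
The \emph{Klein form} $f_i$ is the binary form of degree $N/a_i$ which
vanishes on $O_i$. In the non-cyclic case the relations among these forms
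are generated by one linear relation among the $f_i^{a_i}$. In all cases,
$f_i$ is not a linear combination of the other monomials
$f^n=\prod f_j^{n_j}$.

Let $S\to U/\Gamma$ be the minimal resolution. Its Dynkin diagram has a
central node, the curve $\bP(U)/\Gamma$, with fundamental weight
$\varpi_0$. The arms have simple roots $\alpha_{il}$, $1\le l<a_i$,
numbered from the center. Taking degrees on the exceptional curves
identifies $\Pic S$ with the weight lattice $\Lambda$. An exceptional
curve has class minus its simple root. The strict transform of
$\{f_i=0\}$ has class $\varpi_i$, the fundamental weight at the end of
the $i$-th arm. If $a_i=1$ we set $\varpi_i=\varpi_0$.

The Cox ring of $S$ is generated by the sections defining these curves,
\cite{FGL}, \cite{DB}. So the sections of the line bundle of class
$\lambda$, viewed as semi-invariants on $U$, are
\begin{equation}\label{surface}
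H^0(S,\lambda)=\Big\langle f^n:\ \sum n_i\varpi_i-\lambda
\text{ is a sum of simple roots}\Big\rangle ,
\end{equation}
where the sum may be empty. By $W(\lambda)$ we denote the irreducible
representation of the corresponding Lie algebra with highest weight
$\lambda$.

\section{Groups preserving both planes}\label{preserve}

\subsection{A threefold}
Take $p\in O_i$ and let $p'$ be the other fixed point of its stabilizer.
Let $\xi,\eta$ be linear forms on $U$ vanishing on $p$ and $p'$. Define a
monomial valuation $\nu_{il}$ by
$$\xi(u)\mapsto l,\qquad \eta(v)\mapsto a_i-l,\qquad
\eta(u),\,\xi(v)\mapsto0 .$$
Up to positive factors and conjugation by $\Gamma$, these are the
valuations of all reflections in $\bC^*\Gamma$.

Write each $\lambda\in\Lambda$ in the form
\begin{equation}\label{coordinates}
\lambda=\frac{k(\lambda)}{N}\,\varpi_0+
\sum_{i,l}\frac{d_{il}(\lambda)}{a_i}\,\alpha_{il}.
\end{equation}
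Pairing with the simple roots shows that
$\varpi_i=(\varpi_0+\sum_l l\alpha_{il})/a_i$. So the coordinates of
$\varpi_i$ are the charge and the valuations of $f_i(u)$.

The polynomials of charge zero are the functions on a 3-dimensional
quadric cone. Let $Z$ be the quotient of this cone by $\Gamma$. The cone
has the small resolution $\{u\ne0\}/\bC^*$, a vector bundle over
$\bP(U)$. On it $\Gamma/\pm1$ acts freely outside the disjoint curves
which come from the planes $p\oplus p'$. Each of them is mapped
isomorphically onto $\bC$ by $z$. Dividing by $\Gamma$ and resolving the
resulting curves of $A_{a_i-1}$ singularities, we get a projective
crepant resolution $\tZ\to Z$.

The function $z:\tZ\to\bC$ is smooth and its fiber over $0$ is $S$. The
open part $(U\setminus0)/\Gamma$ of this fiber is embedded by
$u\mapsto(u,u)$. Let $E_{il}\subset\tZ$ be the exceptional divisors, whose
valuations are $\nu_{il}/a_i$. Let $D_i$ be the strict transform of
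$\{f_i(u)=0\}$. These divisors generate $\Pic\tZ$, and the only relations
say that the class of $a_iD_i+\sum_l lE_{il}$ does not depend on $i$. The
same holds on $S$, so $\Pic\tZ=\Pic S=\Lambda$.

Let $\lambda$ be the class of $\sum n_iD_i+\sum m_{il}E_{il}$, and let
$\chi_\lambda$ be the character of $\Gamma$ on $f^n$. Multiplying rational
functions by $f^n(u)$ identifies $H^0(\tZ,\lambda)$ with
$$R_\lambda=\{F\in\bC[V]:\ F\text{ has character }\chi_\lambda
\text{ and charge }k(\lambda),\ \nu_{il}(F)\ge d_{il}(\lambda)\}.$$

Call $\lambda$ \emph{arm-dominant} if $(\lambda,\alpha_{il})\ge0$ for all
$i,l$. Write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a sum of
roots $\alpha_{il}$. In that case $R_{\lambda'}\subset R_\lambda$.

Let $F\ne0$ be a bihomogeneous semi-invariant of $\Gamma$. The strict
transform of its zero divisor has a class $\lambda(F)$, whose coordinates
\eqref{coordinates} are the charge and the valuations of $F$. This class
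is arm-dominant, because the strict transform does not contain a general
fiber of any $E_{il}$.

\subsection{Restriction to the diagonal}

\begin{proposition}\label{restriction}
Let $\lambda$ be arm-dominant. The map $R_\lambda\to\bC[U]$,
$F\mapsto F(u,u)$, has kernel $zR_\lambda$. Its image is spanned by the
monomials $f^n$ such that $\lambda$ is a weight of $W(\sum n_i\varpi_i)$.
\end{proposition}
\begin{proof}
The map is restriction to the fiber $z=0$, which gives the kernel.

We use the elementary modifications of simultaneous resolutions,
\cite[\S7]{BR}, \cite[\S\S5--8]{Reid}. If a $(-2)$-curve of the central
fiber is contracted by a small morphism, then its flop is another
simultaneous resolution. The new central fiber is again $S$. Under strict
transform, the restriction of a line bundle to $S$ changes by the
reflection in the root of the curve.

Start with $\tZ$ and the line bundle $L$ of class $\lambda$. Suppose that
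$L\cdot C<0$ for an exceptional curve $C\subset S$. Since the threefold
has the same Picard group as $S$, the curve $C$ spans an extremal ray
over $Z$ which contains no other curve of $S$. The complete curves with
$z\ne0$ are the fibers of the $E_{il}$, and $L$ is non-negative on them.
So the contraction of this ray is small, and we flop $C$.

This raises $L|_S$ within its Weyl orbit and changes nothing away from
the vertex of $Z$. After finitely many steps we reach a model $Z'$ on
which $L$ is nef, and $L|_S$ is the dominant conjugate $\lambda^+$ of
$\lambda$. Flops preserve sections, so $H^0(Z',L)=R_\lambda$.

The canonical class of $Z'$ is trivial, so $H^1(Z',L)=0$ by
Kawamata--Viehweg vanishing. As $S$ is the principal divisor of $z$, the
map $R_\lambda\to H^0(S,\lambda^+)$ is onto. Finally, $\lambda$ is a
weight of $W(\sum n_i\varpi_i)$ exactly when $\sum n_i\varpi_i-\lambda^+$
is a sum of simple roots. The claim follows from \eqref{surface}.
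\end{proof}

\subsection{Generators}
Let $\mu$ be a weight of $W(\varpi_i)$ which is maximal for $\preceq$. It
is arm-dominant, since $(\mu,\alpha_{il})<0$ would make
$\mu+\alpha_{il}$ a weight. So Proposition \ref{restriction} applies to
it.

\begin{definition}\label{polarized}
For each $i$ and each $\preceq$-maximal weight $\mu$ of $W(\varpi_i)$
choose a homogeneous $F_{i,\mu}\in R_\mu$ with $F_{i,\mu}(u,u)=f_i(u)$.
These are the \emph{polarized Klein forms}.
\end{definition}

Thus $F_{i,\mu}$ is any solution of a system of linear equations on
polynomials of degree $\deg f_i$. We have $\lambda(F_{i,\mu})\succeq\mu$.
By Proposition \ref{restriction} and the independence of $f_i$ from the
other monomials, $\lambda(F_{i,\mu})$ is a weight of $W(\varpi_i)$. Hence
$\lambda(F_{i,\mu})=\mu$, and \eqref{coordinates} gives the valuations of
$F_{i,\mu}$ exactly.

\begin{proposition}\label{case-a}
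Every bihomogeneous semi-invariant $F$ of $\Gamma$ is a linear combination
of monomials in $z$ and the $F_{i,\mu}$ which lie in $R_{\lambda(F)}$.
\end{proposition}
\begin{proof}
Put $\lambda=\lambda(F)$. We show by induction on the degree that every
homogeneous element of $R_\lambda$ is such a combination.

The restriction of this element to the diagonal is a combination of
monomials $f^n$ for which $\lambda$ is a weight of $W(\sum n_i\varpi_i)$.
This representation is contained in
$\bigotimes W(\varpi_i)^{\otimes n_i}$. So $\lambda$ is a sum of weights,
of which $n_i$ are weights of $W(\varpi_i)$. Replace each by a
$\preceq$-maximal weight above it. The product of the corresponding
polarized Klein forms lies in $R_\lambda$ and restricts to $f^n$.

After subtracting such products we are left with $z$ times an element of
$R_\lambda$ of smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
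The bihomogeneous components of a semi-invariant $F$ of $G$ are
semi-invariants of $\Gamma$. Their valuations are at least those of $F$.
So $\cF$ is complete by Proposition \ref{case-a}.
\end{proof}

\begin{example}
Let $\Gamma$ be binary tetrahedral, so that the diagram is $E_6$. Two
Klein forms are quartics, and they correspond to the representations of
dimension 27. Each gives its five ordinary polarizations. The third is a
sextic, and it corresponds to the adjoint representation. It gives its
six polarizations of nonzero charge. In charge zero there are three
maximal weights, the highest roots of the three arms. They give three
members of the pencil spanned by $z^3$ and the polarization of bidegree
$(3,3)$, each vanishing on one family of reflection planes.

Together with $z$ and the five $t_j^{-r_j}$ this makes 25 generators for
$G_7$. The group $G_4$ has only one family of planes and two classes of
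reflections. So one member of the pencil suffices and we get 20
generators, the number found by Grab, \cite{Grab}.
\end{example}

\section{Groups exchanging the planes}\label{exchange}

By Lemma \ref{reduction} we may assume that $G=G(\Gamma,b)$. For a
$G$-invariant integral function $d$ on the set of inner reflections of
$G$ put
$$I_d=\{F\in\bC[V]:\ \nu_s(F)\ge d(s)\text{ for all inner }s\in G\}.$$
This ideal is bihomogeneous and $G$-stable.

\subsection{Lifting of leading terms}

\begin{proposition}\label{lifting}
Let $F\in I_d$ be a homogeneous semi-invariant of $\Gamma$ with character
$\chi$ and charge $kb$, where $k\ge1$. There is a form
$\Phi=\sum_{j=0}^kF_j(u,v)\,x^{k-j}y^j$ with $F_0=F$ such that:
\begin{enumerate}
\item $F_j$ lies in $I_d$ and has charge $(k-2j)b$;
\item $\Phi$ vanishes to order at least $k$ along $\{u=v,\ x=y\}$;
\item each $F_j$ has character $\chi$, and
$\Phi(v,u;y,x)=(-1)^k\Phi(u,v;x,y)$.
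\end{enumerate}
All $F_j$ may be taken homogeneous of the same degree as $F$.
\end{proposition}
\begin{proof}
The conditions are homogeneous, so the last claim follows from the others.

\emph{Step 1: local solutions.} Let $P$ be the ring of polynomials of
charge zero. The vertex $o\in\Spec P$ is the image of
$\{u=0\}\cup\{v=0\}$. Let $\cM$ be the $P$-module of forms satisfying (1)
and (2). We claim that the localization of $\cM$ at any point other than
$o$ contains a form with $F_0=F$ and $F_k=(-1)^kF^\sigma$.

Where $z\ne0$, condition (2) disappears after localization, and we take
$Fx^k+(-1)^kF^\sigma y^k$.

Consider a point other than $o$ with $z=0$. On a plane $p\oplus p'$ the
function $z$ vanishes only if $u=0$ or $v=0$. So now the conditions
$F_j\in I_d$ disappear. Choose a linear form $\xi$ such that
$\xi(u)\xi(v)\ne0$ at the point, and put $\rho=(\xi(v)/\xi(u))^b$. We take
$$(x-\rho y)^{k-1}\,(Fx-\rho^{1-k}F^\sigma y).$$
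Each of the $k$ factors vanishes on $\{u=v,\ x=y\}$. This proves the
claim.

Let $h\in P$ vanish at $o$ and be invariant under $\Gamma$ and $\sigma$.
By the claim there is $\Phi_h\in\cM[1/h]$ with the two prescribed extreme
coefficients. Averaging over $\Gamma$ and $\sigma$ with the appropriate
characters keeps these coefficients. So we may assume that $\Phi_h$
satisfies (3) as well.

\emph{Step 2: a symplectic 6-fold.} Let $V'=U'\oplus U'$ be a second copy
of $V$. Consider the quadric
$$H=\{u\wedge v=u'\wedge v'\}\subset V\times V'$$
with the action
$\tau\cdot(u,v,u',v')=(\tau u,\tau^{-1}v,\tau^{-b}u',\tau^bv')$ of
$\bC^*$. It is the zero fiber of the moment map for the form
$\omega+b^{-1}\omega'$. The 6-fold $H/\!/\bC^*$ has symplectic
singularities, since the GIT quotient for a nontrivial character is a
symplectic orbifold which is small over it.

The group $G'=\Gamma\times\{\pm1\}\times\langle\sigma\rangle$ acts on it
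symplectically. Here $\pm1$ acts on $V'$, and $\sigma$ swaps both pairs
of vectors. The quotient $Y=(H/\!/\bC^*)/G'$ has symplectic singularities
by \cite[Prop.~2.4]{Bea}. It carries an action of $SL(U')$.

For an inner reflection $s=(\tau,\gamma)\in G$ we have $\tau^b=\pm1$, and
$(\gamma,\tau^b)\in G'$ acts on $H/\!/\bC^*$ as $s\times1$. It fixes the
locus of codimension 2 lying over the plane of $s$. The involution
$\sigma$ fixes the image $B$ of $\{u=v,\ u'=v'\}$, which also has
codimension 2. These loci meet the smooth open set where $u\ne0\ne v$.
So the monomial valuations $\nu_s$ along them, and the order of vanishing
along $B$, define crepant divisors over $Y$. Such divisors appear on every
minimal model of $Y$.

Let $J$ be the $\bC[Y]$-module of functions on $H/\!/\bC^*$ which have
$G'$-character $(\chi,(-1)^k,(-1)^k)$, satisfy $\nu_s\ge d(s)$ for all
inner $s$, and vanish to order at least $k$ along $B$. Let $J_n$ be the
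space of forms of degree $n$ in $\ell\in U'$ with coefficients in $J$.
Substitute
$$x=u'\wedge\ell,\qquad y=v'\wedge\ell .$$
We claim that the $SL(U')$-invariants in $J_k$ are exactly the forms
satisfying (1)--(3).

Indeed, the invariants of $u',v',\ell$ are the polynomials in $x$, $y$
and $u'\wedge v'=z$. Invariance under $\bC^*$ gives the charges in (1),
and the character gives (3). Over a general point of the plane of $s$ the
vectors $u',v'$ form a basis, so the condition on $\nu_s$ holds
coefficient by coefficient. For fixed $\ell\ne0$, the map
$(u,v,x,y):H\to V\times\bC^2$ is smooth where $x\neq0$. So the condition
along $B$ is equivalent to (2).

On a minimal model $\tY\to Y$ we can write $J=H^0(\tY,\cO(L))$ for a Weil
divisor $L$. Removing the fixed part, we make $L$ movable. By \cite{BCHM}
we may then choose $\tY$ so that $L$ is nef. The sheaf $\cO(L)$ is
Cohen--Macaulay, \cite[Cor.~5.25]{KM}, and $H^1(\tY,\cO(L))=0$ by
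Kawamata--Viehweg vanishing.

\emph{Step 3: gluing.} The product $xy$ is a section of
$\cO\boxtimes\cO(2)$ on $\tY\times\bP(U')$. It gives an exact sequence
$$0\to\cO(L)\boxtimes\cO(k-2)\xrightarrow{\ xy\ }
\cO(L)\boxtimes\cO(k)\to\cG\to0 .$$
The sheaf $\cG$ is Cohen--Macaulay and its support $\Delta$ has pure
dimension 6. Any two of the forms $\Phi_h$ have the same extreme
coefficients. So their difference is $xy$ times an element of the
corresponding localization of $J_{k-2}$. Hence they define a section of
$\cG$ outside the part $\Delta_o\subset\Delta$ which lies over $o$.

We show that $\dim\Delta_o\le4$. The fiber of $\Delta_o$ over $\ell$ is
the preimage in $\tY$ of the image in $Y$ of
$$A=\big(\{u=0\}\cup\{v=0\}\big)\times
\big(\{u'=0\}\cup\{v'=0\}\cup\{u',v'\in\bC\ell\}\big).$$
This is a union of Lagrangian subspaces of $V\times V'$. Reflexive forms
on klt varieties have a functorial pull-back under arbitrary morphisms,
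\cite{Keb}. Let $T$ be a component of the fiber. Its image in $Y$ is
dominated by a subvariety of $A$. So the symplectic form pulls back to
zero on the smooth locus of that image, and hence on the smooth locus of
$T$. If $T$ meets the smooth locus of $\tY$, this gives $\dim T\le3$.
Otherwise the same bound holds because $\tY$ is terminal.

Thus $\Delta_o$ has codimension at least 2 in $\Delta$, and our section
extends to a global section of $\cG$. Since $k\ge1$, the K\"unneth formula
gives $H^1(\cO(L)\boxtimes\cO(k-2))=0$. So the section comes from a class
in $J_k/xyJ_{k-2}$. This class is $SL(U')$-invariant, because the $\Phi_h$
are. By complete reducibility it has an invariant representative $\Phi$.
By Step 2 the form $\Phi$ satisfies (1)--(3). It is congruent to $\Phi_h$
modulo $xy$, so $F_0=F$.
\end{proof}

Let $k=k_++k_-$ with $k_\pm\ge0$. Evaluate the polar $k$-linear form of
$\Phi$ on $k_+$ copies of $(x,y)=(1,1)$ and $k_-$ copies of $(1,-1)$. We
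call the result $F^{[k_+,k_-]}\in\bC[V]$ a \emph{symmetrization} of $F$
in $I_d$. Finding it is again a linear problem in the degree of $F$. For
$k=1$ the two symmetrizations are $F\mp F^\sigma$. For $k=0$ we put
$F^{[0,0]}=(F+F^\sigma)/2$.

\begin{lemma}\label{symmetrization}
The polynomial $F^{[k_+,k_-]}$ lies in $I_d$ and satisfies
$\nu_\pm\ge k_\pm$. It is a semi-invariant of $G$, on which $\Gamma$ acts
by $\chi$, a generator of $C_{2b}$ by $(-1)^k$, and $\sigma$ by
$(-1)^{k_+}$. Its components have charge at most $kb$, and the component
of charge $kb$ is congruent to $F$ modulo $z$.
\end{lemma}
\begin{proof}
For $k=0$ it is enough to note that $F-F^\sigma$ has charge zero and
vanishes on the diagonal, so it is divisible by $z$.

Let $k\ge1$. By (1) and (2), the form $\Phi$ vanishes to order $k$ along
$\{u=\zeta v,\ y=\zeta^bx\}$ for every $\zeta\in\bC^*$. Up to a constant,
$F^{[k_+,k_-]}$ is the value of $(\partial_x-\partial_y)^{k_-}\Phi$ at
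$(1,1)$. It is also the value of $(\partial_x+\partial_y)^{k_+}\Phi$ at
$(1,-1)$. This gives $\nu_\pm\ge k_\pm$. The rest follows from (1) and
(3).
\end{proof}

\subsection{Generators}
For a monomial $M$ in the polarized Klein forms and an inner reflection
$s\in G$ put
$$\bar\nu_s(M)=\min\{\nu_s(M),\nu_s(M^\sigma)\}.$$
The function $\bar\nu(M)$ is the largest $G$-invariant $d$ such that
$M\in I_d$.

\begin{definition}\label{primitive}
A formal monomial $M$ in the $F_{i,\mu}$ is \emph{admissible} if its
charge is $kb$ for an integer $k\ge0$. An admissible $M\ne1$ is
\emph{primitive} if it is not a product of two admissible monomials
$M',M''\ne1$ with $\bar\nu(M)=\bar\nu(M')+\bar\nu(M'')$. Its
\emph{symmetrizations} are the $k+1$ polynomials $M^{[k_+,k_-]}$, formed
in $I_{\bar\nu(M)}$.
\end{definition}

The function $\bar\nu$ is piecewise linear in the exponents, so by
Gordan's lemma there are finitely many primitive monomials. By
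\eqref{coordinates} they can be listed from the weights $\mu$, without
knowing the polynomials $F_{i,\mu}$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We prove by induction on the degree that $\cF$ is complete. Take a nonzero
homogeneous semi-invariant of $G$, and let $d(s)$ and $d_\pm$ be its
valuations. Let $K$ be the space of semi-invariants of the same degree and
character which lie in $I_d$ and satisfy $\nu_\pm\ge d_\pm$. We show that
$K$ is spanned by the monomials in $\cF$ which it contains.

Let $F\in K$. If $z$ divides $F$, we apply the induction hypothesis to
$F/z$. Otherwise write $F=\sum F_{(j)}$, with $F_{(j)}$ of charge $jb$.
All $j$ which occur have the same parity. Consider
$$F(\tau u,\tau^{-1}u)=\sum_jF_{(j)}(u,u)\,\tau^{jb}.$$
Let $k$ be the largest $j$ with $F_{(j)}(u,u)\neq0$. As
$F^\sigma=\pm F$, the smallest is $-k$. So the sum is $\tau^{-kb}$ times
a polynomial of degree $k$ in $\tau^{2b}$. This polynomial vanishes to
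order at least $d_\pm$ at $\pm1$, hence $d_++d_-\le k$.

The two classes of reflections exchanging the planes act on $F$ by
$(-1)^{d_+}$ and $(-1)^{d_-}$. They differ by a generator of $C_{2b}$, so
$k\equiv d_++d_-$ modulo 2. Put $k_+=d_+$ and $k_-=k-d_+\ge d_-$.

We have $F_{(k)}\in I_d$. By Proposition \ref{case-a}, modulo $z$ it is a
combination of monomials $M\in I_d$ in the $F_{i,\mu}$ with the same
bidegree and $\Gamma$-character. Factor such an $M$ as $M_1\cdots M_q$,
where the $M_e$ are primitive, of charges $k_eb$, and
$\sum\bar\nu(M_e)=\bar\nu(M)\ge d$. Since $\sum k_e=k$, we can split
$k_e=k_{e+}+k_{e-}$ so that $\sum k_{e\pm}=k_\pm$.

By Lemma \ref{symmetrization}, the product
$\prod M_e^{[k_{e+},k_{e-}]}$ lies in $K$. Its charges are at most $kb$,
and its component of charge $kb$ is $M$ modulo $z$. Subtracting such
products from $F$ lowers $k$ or makes $F$ divisible by $z$. After finitely
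many steps we are in the latter case.
\end{proof}

\subsection{A series starting with the group of order 32}
Let $\Gamma=Q_8$. Its Klein forms are three quadrics $f_1,f_2,f_3$, and
the polarized Klein forms are $f_i(u)$, $f_i(v)$ and the bilinear forms
$f_i(u,v)$. For even $b$ the group $G(Q_8,b)$ has order $16b$. It has five
classes of reflections, all of order 2, with variables
$t_1,t_2,t_3,t_+,t_-$.

\begin{corollary}\label{series}
For even $b$, the Cox ring of a minimal model of $V/G(Q_8,b)$ is generated
by $t_1^{-2},t_2^{-2},t_3^{-2},t_+^{-2},t_-^{-2}$ and by
$$z\,t_+t_-,\qquad f_i(u,v)\,t_1t_2t_3/t_i,\qquad
\big(f_i(u)f_j(v)+f_j(u)f_i(v)\big)\,t_it_j,$$
$$\big(f^n(u)\mp f^n(v)\big)\,t_1^{n_1}t_2^{n_2}t_3^{n_3}\,t_\pm,\qquad
n_1+n_2+n_3=b/2 .$$
\end{corollary}
\begin{proof}
The forms $f_i(u)$ and $f_i(v)$ have order 1 along the $i$-th family of
inner planes and order 0 along the other two. For $f_i(u,v)$ these values
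are interchanged. Each family is $\sigma$-stable, so $\bar\nu$ is
additive. The primitive monomials are therefore $f_i(u,v)$,
$f_i(u)f_j(v)$, and $f^n(u)$ with $\sum n_i=b/2$.

The displayed exponents are the valuations of their symmetrizations,
except for the quartics with $i\ne j$. These equal $2f_i(u,v)f_j(u,v)$
and are redundant.
\end{proof}

For $b=2$ we get the group of \cite{DBW}. Put
$g_i^\pm=f_i(u)\mp f_i(v)$. Each quartic above equals
$(g_i^-g_j^--g_i^+g_j^+)/2$, so it can be dropped. Ten quadrics remain,
one for each pair of the five variables. These are the generators in
\cite[Thm.~1.1]{DBW}.

\section{The geometry of minimal models}\label{geometry}

We now prove Theorem \ref{second}. Here $\Gamma$ is of type $E_6$, $E_7$
or $E_8$, and $G=C_N\Gamma$ with $N=12$, $24$ or $60$. This group contains
all reflections of $\bC^*\Gamma$, and $\chi_{\varpi_0}$ is trivial. Hence
$$\cR=\bigoplus_{\lambda\in\Lambda}R_\lambda,\qquad
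\Cl(X)=\Lambda/\bZ\varpi_0 .$$
The generators $t_j^{-r_j}$ are the elements $1\in R_{-\alpha_{il}}$.

\subsection{Minimality}
Let $\mu$ be a $\preceq$-maximal weight of $W(\varpi_i)$. A decomposable
element of $R_\mu$ is a sum of products of two non-constant polynomials
and of polynomials $F$ with $\lambda(F)\succ\mu$. By Proposition
\ref{restriction}, its restriction to the diagonal is a combination of
monomials other than $f_i$. So $F_{i,\mu}$ cannot be omitted. The
generator $z$ is the only one of degree 2, and the generators of degree 0
are algebraically independent. Thus the system is minimal.

\subsection{Singularities}
A minimal model has the form
$$X=\Proj\bigoplus_{n\ge0}\bigoplus_{j\in\bZ}R_{n\theta+j\varpi_0},$$
where $\theta\in\Lambda$ represents an ample class. Then
$(\theta,\alpha_{il})>0$ for all $i,l$. We choose $\theta$ so general that
each point of the line $\theta+\bR\varpi_0$ lies on at most one root
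hyperplane. For a positive root $\alpha$ put
$r(\alpha)=(\varpi_0,\alpha)$. The line meets $\alpha^\perp$ exactly when
$r(\alpha)>0$.

The variety $X$ is covered by the affine sets $\{F\ne0\}$, where
$F\in R_\lambda$ and $\lambda=n\theta+j\varpi_0$ with $n>0$. Let $Z'$ be a
model on which $\lambda$ is nef, as in Proposition \ref{restriction}. Let
$Z'_F$ be the complement of the zero divisor of $F$ in it. The coordinate
ring of our affine set is
\begin{equation}\label{chart}
\bigoplus_{j\in\bZ}H^0(Z'_F,\,j\varpi_0).
\end{equation}
If $\lambda$ lies on no root hyperplane then it is ample on $Z'$. In this
case the chart is a $\bC^*$-bundle over the smooth affine variety $Z'_F$.

Suppose that $\lambda\in\alpha^\perp$. Then $\lambda$ contracts one curve
$C\subset Z'$, on which $\varpi_0$ has degree $\pm r(\alpha)$. The family
$\tZ\to\bC$ is induced from the universal simultaneous resolution by an
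equivariant map $\pi:\bC\to\Lambda\otimes\bC$, see \cite{Slo}. Both sides
have degree 2 for the scaling action, so $\pi$ is linear. The curves of
the arms persist in the family and the central curve does not. Hence
$\pi(z)=cz\varpi_0$ with $c\ne0$.

It follows that $(\pi(z),\alpha)$ has a simple zero, so $C$ is contracted
to an ordinary double point. The local Cox ring of this point is that of
$\bC^4$ with degrees $(1,1,-1,-1)$. Locally, \eqref{chart} is the subring
of degrees divisible by $r(\alpha)$. So we get one $\bC^*$-fixed point of
$X$, of type $\frac1{r(\alpha)}(1,1,-1,-1)$, and the chart is smooth
elsewhere. Different roots give different points, because the sections
which do not vanish at such a point determine the ratio $j/n$.

The numbers of positive roots with $r(\alpha)=1,2,\dots$ are
$$E_6:\ 18,9,2;\qquad E_7:\ 24,18,8,3;\qquad E_8:\ 30,30,20,15,6,5 .$$
This gives the singular points in Theorem \ref{second}.

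\subsection{The central fiber}
The orbifold $X$ has $29$, $53$ or $106$ fixed points for the above
action of $\bC^*$. Combine this action with a high power of the scaling
action. The resulting Bia\l ynicki-Birula decomposition shows that $X$ has
no odd rational cohomology, and that its total Betti number is the number
of fixed points. Moreover $b_0(X)=1$, and $b_2(X)$ is the rank of
$\Cl(X)$, which is $5$, $6$ or $7$.

The variety $X$ retracts onto its central fiber. This fiber is isotropic,
so it has dimension at most 2. Hence the number of its 2-dimensional
components is $b_4(X)$, which is $23$, $46$ or $98$. This completes the
proof of Theorem \ref{second}.

\end{document}
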